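\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mr}[thm]{Main Result}
\newtheorem{qu}[thm]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Thin position does not minimize trunk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozawa asked whether a knot in thin position always realizes its trunk, and Davies and Zupan described knots for which they expected this to fail. For every $n\geq 3$ we construct a hyperbolic alternating knot of trunk $8$ all of whose thin positions have trunk $2n+4$. The lower bound behind the proof also shows that the Gabai width and the trunk of a knot are NP-hard to compute.
\end{abstract}
\maketitle

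\section{Introduction and definitions}

We write $\K$ for a knot type in $S^3$ and $K$ for an embedding of it on which the standard height function is Morse with distinct critical values. Choose a level sphere between each two consecutive critical values and count its intersections with $K$. The sum of these numbers is the {\em width} $w(K)$, due to Gabai \cite{Ga}, and the largest of them is the {\em trunk} $\tr(K)$, due to Ozawa \cite{Oz}. The number of maxima is $b(K)$. Minimizing over embeddings gives the invariants $w(\K)$, $\tr(\K)$ and the bridge number $b(\K)$. If $w(K)=w(\K)$, then $K$ is a {\em thin position}.

Ozawa asked whether minimizing the sum also minimizes its largest term, and showed that it does for meridionally small knots. Davies and Zupan state his problem as a conjecture.

\begin{conj}[\cite{Oz}, {\cite[Conjecture 3]{DZ}}]\label{conj:oz}
If $K$ is a thin position of $\K$, then $\tr(K)=\tr(\K)$.
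\end{conj}

The analogous statement for bridge number was disproved by Blair and Tomova \cite{BT2}. Davies and Zupan \cite{DZ} expected Conjecture \ref{conj:oz} to be false as well. They exhibited, for instance, knots having one embedding of width $206$ and trunk $16$ and another of width $208$ and trunk $14$, but they did not prove that the first is thin. Their Conjecture 1 has two parts: a thin position can fail to minimize both trunk and bridge number, and it can fail to minimize trunk while minimizing bridge number. Blair and Ozawa \cite{BO} compared thin position with {\em ordered thin position}, which minimizes the non-increasing list of widths of thick levels lexicographically and therefore realizes the trunk. In \cite{LPV} the failure of Conjecture \ref{conj:oz} is still mentioned only as a possibility.

In this paper we show that Conjecture \ref{conj:oz} is false, and that the trunk of a thin position is not bounded by any function of $\tr(\K)$. For each $n\geq 3$, Main Result \ref{mr} gives a hyperbolic alternating knot $\K_n$ with $\tr(\K_n)=8$ such that every thin position has trunk $2n+4$. These thin positions minimize bridge number, so the second part of the conjecture of Davies and Zupan holds. It also follows that no embedding of $\K_n$ is both a thin position and an ordered thin position.

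The construction comes from an idea of Blair and Tomova \cite{BT1}. They study the embeddings of Scharlemann and Thompson \cite{ST}, in which $n$ pairs of braid boxes occupy nested heights, and they thin them by moving strands and boxes vertically past other boxes. Their count rests on the fact that a strand running alongside a tangle costs about as much width as the tangle has critical points \cite[Lemma 2.2]{BT1}. We use this count in the opposite direction. If each pair of tangles has many more critical points than the next, then nesting the pairs saves width, even though many strands must then run alongside the innermost pair.

The main difficulty is to show that no other embedding does better. For this we prove Theorem \ref{thm:lower}, which bounds the width and trunk of certain alternating knots from below in terms of orderings of the edges of a plane graph. These are twisted knots of the kind whose bridge numbers were found by Baader, Blair and Kjuchukova \cite{BBK}. The proof uses Greene's presentation for the fundamental group of the double branched cover and, like \cite{Gr}, the fact that all its exponents have one sign. Following cohomology classes through a sweepout is in the spirit of Gromov \cite{Gro}, and the quantity that results is a variant of matroid pathwidth, see \cite{Ka}.

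In the final section we apply the same bound to the problem of computing width, raised in \cite[Section 10]{HRS}. We prove that both width and trunk are NP-hard, even for hyperbolic alternating knots.

\section{Preliminaries}

A critical point of $K$ has {\em size} $k$ if the level spheres next to it meet $K$ in $2k$ and $2k-2$ points. Thus $\tr(K)$ is twice the largest size of a maximum, and also twice the largest size of a minimum.

\begin{lemma}\label{lem:size}
$w(K)=\sum(4k-2)$, where $k$ runs over the sizes of the maxima. The same holds for the minima. Moreover $w(K)\geq \tr(K)^2/2$.
\end{lemma}

\begin{proof}
Share the width of each level equally between the two adjacent critical points. A critical point of size $k$ receives $2k-1$, and there are as many maxima as minima of each size. The inequality holds because all sizes from $1$ to $\tr(K)/2$ occur.
\end{proof}

Throughout, $G=(V,E)$ is a connected simple plane graph with at least one edge.

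\begin{defin}
Put $n_e=3$ for the edges of some spanning tree of $G$, and $n_e=6$ for the other edges. Let $\K(G)$ be given by the alternating diagram whose white checkerboard graph is $G$ with each edge $e$ replaced by $n_e$ parallel edges, all of sign $+1$.
\end{defin}

To draw the diagram, take disjoint disks $D_v$, $v\in V$. For each edge $e=uv$, let $\partial D_u$ and $\partial D_v$ run side by side through a rectangle $R_e$, and replace these two arcs by a $2$-braid with $n_e$ crossings. The odd braids join the circles along a tree, so $\K(G)$ is a knot. The choice of the tree will play no role.

We identify a graph $H$ with its set of edges, and write $\rho_H(P)$ for the number of edges in a maximal forest of $P\cap H$. We abbreviate $\rho_G$ to $\rho$. If $P\cup Q\supset H$, put
$$\kappa_H(P,Q)=\rho_H(P)+\rho_H(Q)-\rho_H(H)\geq 0.$$
The next lemma collects standard properties of this connectivity function. In it, $P$ and $Q$ are fixed and $H/X$ denotes contraction.

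\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item If $X\subset H$, then $\kappa_H\geq\kappa_X+\kappa_{H/X}$. If subgraphs $X_1,\dots,X_d$ of $H$ are disjoint except possibly for one common vertex, then $\kappa_H\geq\sum\kappa_{X_i}$.
\item If $H$ is a cycle contained in neither $P$ nor $Q$, then $\kappa_H=1+|P\cap Q\cap H|$. If $H$ is $2$-connected and meets both $P$ and $Q$, then $\kappa_H\geq1$.
\item Let $X\subset P$ and $Z\subset Q$ be disjoint subgraphs of $H$, where $X$ is connected and $Z$ has $d$ components. If $p$ disjoint paths in $H$ join $X$ to $Z$ and meet $X\cup Z$ only in their ends, then $\kappa_H\geq p-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A forest of $X$ and a forest of $H/X$ together form a forest of $H$. Hence $\rho_H(P)\geq\rho_X(P)+\rho_{H/X}(P)$, with equality when $P=H$. For the second claim take $X=\bigcup X_i$, in which ranks add.

(2) In a cycle of length $l$, a set of $k$ edges has rank $\min(k,l-1)$. This gives the formula, and gives $\kappa\geq 1$ for any cycle meeting both $P$ and $Q$. Any two edges of a $2$-connected graph lie on a cycle, so (1) finishes the proof.

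(3) By (1) we may contract the paths and discard everything outside $X\cup Z$. If $X$ and $Z$ have $k$ and $l$ vertices, their ranks are $k-1$ and $l-d$, and their union now has rank at most $k+l-p-1$.
\end{proof}

An {\em ordering} of $G$ is a linear order on $E$. We write $E_{\leq e}$ for the set of edges up to and including $e$, and similarly $E_{<e}$, $E_{\geq e}$, $E_{>e}$. A subgraph {\em straddles} $e$ if it meets both $E_{\leq e}$ and $E_{\geq e}$. To an ordering we attach
$$\mu_H(e)=\kappa_H(E_{\leq e},E_{\geq e}),\qquad \mu=\mu_G,\qquad \hat\mu=\max_{e}\mu(e),$$
$$T=\{e:\rho(E_{\geq e})>\rho(E_{>e})\},\qquad c=\sum_{e\in T}\mu(e).$$
The set $T$ is the spanning tree chosen greedily from the last edge backwards, and we call $c$ the {\em cost} of the ordering. By definition,
\begin{equation}\label{eq:tree}
\mu(e)=1+\kappa_G(E_{\leq e},E_{>e})\qquad\text{for }e\in T.
\end{equation}
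An edge $e\notin T$ has a successor $e'$, and $\mu(e')\geq\mu(e)$. So $\hat\mu$ is attained on $T$.

We next turn orderings into embeddings. Travel counterclockwise around a vertex $v$ from its first edge to its last edge, and then on to the first again. The other edges at $v$ are {\em rising} or {\em falling} at $v$ according as they are met in the first or the second part of the trip. An ordering is {\em admissible} if
\begin{enumerate}
\item[(i)] at each vertex the rising edges are met in increasing order and the falling edges in decreasing order, and
\item[(ii)] no edge is rising at both ends or falling at both ends.
\end{enumerate}
Condition (i) is automatic at a vertex of degree at most $3$. Condition (ii) is automatic for an edge that is first or last at one of its ends. A vertex is {\em active} at $e$ if it is incident to an edge of $E_{\leq e}$ and to an edge of $E_{\geq e}$. Let $a(e)$ be the number of such vertices.

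\begin{lemma}\label{lem:upper}
Given an admissible ordering, $\K(G)$ has an embedding with exactly one minimum and one maximum for each vertex $v$. Their sizes are at most $a(e)$ and $a(e')$ respectively, where $e$ is the first edge at $v$ and $e'$ is the last.
\end{lemma}

\begin{proof}
Number the edges $1,2,\dots$ in order. By (ii) we can orient them so that rising edges point out and falling edges point in. By (i), going counterclockwise around any vertex from a suitable corner, we meet the outgoing edges in increasing order and then the incoming edges in decreasing order.

Define a function $f$ on $R_e$ which increases along the braid from $e-\frac14$ to $e+\frac14$. Choose its direction to be counterclockwise for the disk at the tail of $e$, and hence clockwise for the disk at the head. Then $f$ extends over the remaining arcs of $\partial D_v$ with only two critical points: a minimum with value in $(e-\frac12,e-\frac14)$ and a maximum with value in $(e'+\frac14,e'+\frac12)$, where $e,e'$ are the first and last edges at $v$. Take all critical values distinct, and extend $f$ smoothly to the plane.

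Place the knot in the plane except for very small bumps at the crossings, and apply the isotopy $(p,u)\mapsto(p,u+tf(p))$, $0\leq t\leq 1$, of $\mathbb{R}^2\times\mathbb{R}$. The resulting embedding has just the critical points listed above. A regular level within $\frac12$ of an edge $e$ meets it in at most two points for each vertex active at $e$, and in no others.
\end{proof}

\section{Results}

Let $M$ be the double cover of $S^3$ branched along $\K(G)$, and fix a vertex $v_0$. Greene's presentation \cite[Proposition 1.1]{Gr}, applied to our diagram, says that $\pi_1(M)$ has generators $g_v$, $v\in V$, and relations
\begin{equation}\label{eq:pres}
g_{v_0}=1,\qquad \prod_{e=vu}(g_u^{-1}g_v)^{n_e}=1\quad(v\in V),
\end{equation}
where the product is taken counterclockwise around $v$. Every $n_e$ is divisible by $3$. Hence $C=H^1(M;\Z_3)$ is the space of all functions $x:V\to\Z_3$ with $x_{v_0}=0$, and it has dimension $r=|V|-1$. The {\em support} of $x$ is the set of edges $uv$ with $x_u\neq x_v$. Counting components, we see that the classes with support in $P\subset E$ form a subspace of dimension $r-\rho(E\setminus P)$.

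\begin{lemma}\label{lem:support}
Let $x,y\in C$. If $(x,y):\pi_1(M)\to\Z_3\times\Z_3$ lifts to a homomorphism $\pi_1(M)\to\Z_3*\Z_3$, then $x$ and $y$ have disjoint supports.
\end{lemma}

\begin{proof}
Suppose an edge $pq$ lies in both supports. The hypothesis also holds for $(x,-y)$, so we may assume that $k=x+y$ satisfies $k_p=k_q$. Put $\omega=e^{2\pi i/3}$, and let the two generators of $\Z_3*\Z_3$ act on $\mathbb{C}$ by $\zeta\mapsto\omega\zeta$ and $\zeta\mapsto\omega\zeta+1$. Then $g_v$ acts by $\zeta\mapsto\omega^{k_v}\zeta+\beta_v$ for some $\beta_v\in\Z[\omega]$. Translation parts add modulo $1-\omega$, so $\beta_v$ reduces to $y_v$ in $\Z[\omega]/(1-\omega)=\Z_3$.

Consider an edge $e=vu$. If $k_u\neq k_v$, then $g_u^{-1}g_v$ acts as a rotation of order $3$, and its $n_e$-th power acts trivially. If $k_u=k_v$, it acts as translation by $\omega^{-k_v}(\beta_v-\beta_u)$. Therefore \eqref{eq:pres} gives
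$$\sum_{e=vu,\ k_u=k_v}n_e(\beta_v-\beta_u)=0\qquad\text{for each }v.$$
Multiplying by $\overline{\beta_v}$ and summing over $v$, we obtain $\sum n_e|\beta_v-\beta_u|^2=0$, where the sum is over all edges $uv$ with $k_u=k_v$. Hence $\beta_p=\beta_q$, and so $y_p=y_q$, a contradiction.
\end{proof}

\begin{thm}\label{thm:lower}
For every embedding $K$ of $\K(G)$ there is an ordering of $G$ such that
$$b(K)\geq|V|,\qquad \tr(K)\geq2\hat\mu+2,\qquad w(K)\geq 2|V|+4c.$$
If the last inequality is an equality, then so are the other two.
\end{thm}

\begin{proof}
Let $S_1,\dots,S_l$ be level spheres between consecutive critical points, from the bottom up, and let $|S_j\cap K|=2k_j$. The preimage $\Sigma_j\subset M$ of $S_j$ is a connected surface of genus $k_j-1$. It divides $M$ into a lower part $M_j^-$ and an upper part $M_j^+$. Let $U_j\subset C$ consist of the classes that vanish on $M_j^+$, and $W_j\subset C$ of those that vanish on $M_j^-$. We make three observations.

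First, by van Kampen's theorem a class that vanishes on $\Sigma_j$ lies in $U_j+W_j$. Since $\Sigma_j$ bounds in $M$, the image of $C$ in $H^1(\Sigma_j;\Z_3)$ is isotropic for the cup product, and so has dimension at most the genus. Thus
\begin{equation}\label{eq:genus}
k_j-1\geq r-\dim U_j-\dim W_j.
\end{equation}

Second, let $x\in U_j$ and $y\in W_j$. Map $\pi_1(M_j^-)$ to the first factor of $\Z_3*\Z_3$ by $x$, and $\pi_1(M_j^+)$ to the second by $y$. Both maps kill $\pi_1(\Sigma_j)$, so together they define a lift of $(x,y)$. By Lemma \ref{lem:support}, $x$ and $y$ have disjoint supports.

Third, $M_1^-$ and $M_l^+$ are balls, so $0=U_1\subset\dots\subset U_l=C$. If a minimum lies between $S_j$ and $S_{j+1}$, then $M_j^+$ is $M_{j+1}^+$ with a $2$-handle attached, so $U_{j+1}=U_j$. If a maximum lies between them, then $M_j^+$ is $M_{j+1}^+$ with a $1$-handle attached, and $M_{j+1}^-$ is $M_j^-$ with a $2$-handle attached. In that case $\dim U_{j+1}\leq\dim U_j+1$ and $W_{j+1}=W_j$.

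Now let $P_j$ be the union of the supports of the classes in $U_j$. These sets are nested, so there is an ordering in which each is an initial segment. Let $e\in T$ and put $s=r-\rho(E_{\geq e})$. This defines a bijection from $T$ to $\{0,\dots,r-1\}$. There is a unique $j$ with $\dim U_j=s$ and $\dim U_{j+1}=s+1$, and the critical point between $S_j$ and $S_{j+1}$ is a maximum of size $k_j$.

The classes with support in $E_{<e}$ form a space of dimension $s$. Hence $P_{j+1}\not\subset E_{<e}$, and so $E_{\leq e}\subset P_{j+1}$. By the second observation, every class in $W_j=W_{j+1}$ has support in $E_{>e}$. Therefore $\dim W_j\leq r-\rho(E_{\leq e})$, and \eqref{eq:genus} gives
$$k_j-1\geq\rho(E_{\geq e})+\rho(E_{\leq e})-r=\mu(e).$$

We have assigned to each $e\in T$ its own maximum, of size at least $\mu(e)+1$. The highest maximum, which has size $1$, has not been used. The three inequalities follow, the last by Lemma \ref{lem:size}. If the last is an equality, then there are no further maxima and each size is exactly $\mu(e)+1$.
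\end{proof}

We can now describe the examples.

\begin{defin}
Let $n\geq2$ and $m_i=5^{n+1-i}n^2$ for $1\leq i\leq n$. Place vertices $s_1,\dots,s_n$ from left to right on a horizontal line, join them by edges $f_i=s_is_{i+1}$, and place a vertex $z$ at infinity. Join $s_i$ to $z$ by a downward path $A_i$ and an upward path $B_i$, each with $m_i$ interior vertices. After moving infinity into a face, we obtain a plane graph $G_n$. Let $\K_n=\K(G_n)$.
\end{defin}

We call the paths $A_i$ and $B_i$ the {\em arms}. They play the part of the $i$-th pair of braid boxes in \cite{BT1}. Let $Z_i$ be the cycle $A_i\cup B_i$, and let $H_i$ be the union of all $Z_j$ and $f_j$ with $j\geq i$. Each $H_i$ is $2$-connected, $H_1=G_n$, and $\rho(H_i)=\sum_{j\geq i}(2m_j+1)$. Put
$$c_n=\rho(H_1)+\sum_{i=1}^n\bigl(\rho(H_i)-1\bigr)=\sum_{i=1}^n\bigl(2(i+1)m_i+i\bigr).$$

\begin{lemma}\label{lem:two}
$\tr(\K_n)\leq8$ and $w(\K_n)\leq 2|V|+4c_n$.
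\end{lemma}

\begin{proof}
List the edges of $A_i$ from $z$ to $s_i$ and those of $B_i$ from $s_i$ to $z$. Consider the two orderings
\begin{gather*}
A_1,B_1,f_1,A_2,B_2,f_2,\dots,f_{n-1},A_n,B_n,\\
A_1,A_2,f_1,A_3,f_2,\dots,A_n,f_{n-1},B_n,B_{n-1},\dots,B_1.
\end{gather*}
The cyclic order at $z$ is $A_1,\dots,A_n,B_n,\dots,B_1$ up to reversal. The counterclockwise order at $s_i$ is $A_i,f_i,B_i,f_{i-1}$, omitting $f_0$ and $f_n$. So (i) holds for both orderings. Every edge of an arm has an end of degree $2$. In the first ordering $f_i$ is last at $s_i$. In the second it is rising at $s_i$ and falling at $s_{i+1}$. Thus both orderings are admissible, and Lemma \ref{lem:upper} applies.

In the first ordering, the vertices active at an edge of $Z_i\cup f_i$ are among $z$, $s_i$ and the ends of that edge. This gives trunk at most $8$.

In the second, the vertices active at an edge $e$ of $Z_i$ are among $z,s_1,\dots,s_{i-1}$ and the ends of $e$. So $a(e)\leq i+2$, and $a(e)\leq i+1$ for the last edge of $B_i$. The $2m_i+1$ vertices of $Z_i$ other than $z$ therefore give $2m_i$ maxima of size at most $i+2$ and one of size at most $i+1$. We may take the maximum for $z$ to be the highest. By Lemma \ref{lem:size}, the width is at most
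$$2+\sum_{i=1}^n\bigl(2m_i(4i+6)+4i+2\bigr)=2|V|+4c_n.$$
\end{proof}

Now fix an arbitrary ordering of $G_n$. An edge of an arm is {\em inner} if it is neither the earliest nor the latest edge of that arm. By Lemma \ref{lem:kappa}(2), an inner edge $e$ of $A_i$ or $B_i$ has $\mu_{Z_i}(e)=2$. For each arm $X$, let $e_X$ be an inner edge of $X$ with the least value of $\mu$.

\begin{lemma}\label{lem:theta}
Let $X,Y,Y'$ be distinct arms in $H_i$, and let $e$ be an inner edge of $X$. If $Y$ has an edge before $e$ and $Y'$ has an edge after $e$, then $\mu_{H_i}(e)\geq3$.
\end{lemma}

\begin{proof}
Contract the edges $f_j$ of $H_i$. Then $Y\cup Y'$ becomes a cycle that straddles $e$, and it contributes at least $1$. After contracting this cycle as well, $X$ becomes a cycle that contributes $2$. The contributions add by Lemma \ref{lem:kappa}(1).
\end{proof}

\begin{lemma}\label{lem:nested}
If $c\leq c_n$, then for each $i<n$ all edges of $H_{i+1}$ lie between $e_{A_i}$ and $e_{B_i}$.
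\end{lemma}

\begin{proof}
Assume the statement for all indices smaller than $i$. If $j\leq i$ and $e\in H_j$, then $Z_1,\dots,Z_{j-1}$ straddle $e$. These cycles and $H_j$ meet one another only in $z$, so by Lemma \ref{lem:kappa}
\begin{equation}\label{eq:nest}
\mu(e)\geq j-1+\mu_{H_j}(e).
\end{equation}
It follows that, for every $j$, the inner edges of $A_j$ and $B_j$ have $\mu\geq\min(i,j)+1$. A spanning tree omits at most one edge of an arm, so $T$ contains at least $m_j-2$ inner edges of each of $A_j$ and $B_j$.

Let $X$ be $A_i$ or $B_i$, and suppose $\mu(e_X)\geq i+2$. Then
\begin{align*}
c-c_n&\geq m_i-2+\sum_{j=1}^n2(m_j-2)\bigl(\min(i,j)+1\bigr)-c_n\\
&\geq m_i-2-2\sum_{j>i}(j-i)m_j-\sum_{j=1}^n(5j+4)\\
&\geq\tfrac38m_i-2-\tfrac12(5n^2+13n)&&\textstyle(\text{as }\sum_{d\geq1}d\,5^{-d}=\frac5{16})\\
&>0&&(\text{as }m_i\geq25n^2,\ n\geq 2).
\end{align*}
This contradicts the hypothesis. So $\mu(e_X)\leq i+1$, and $\mu_{H_i}(e_X)\leq2$ by \eqref{eq:nest}.

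The cycle $Z_i$ already contributes $2$ to $\mu_{H_i}(e_X)$, and it meets $H_{i+1}$ only in $z$. Hence $H_{i+1}$ straddles neither $e_{A_i}$ nor $e_{B_i}$. Suppose $H_{i+1}$ lies before both or after both. Then one of these two edges lies between the other and the edges of $A_{i+1}$, and it has $\mu_{H_i}\geq3$ by Lemma \ref{lem:theta}. This is impossible, so $H_{i+1}$ lies between them.
\end{proof}

\begin{thm}\label{thm:cost}
Every ordering of $G_n$ has $c\geq c_n$. If $c=c_n$, then $\hat\mu=n+1$.
\end{thm}

\begin{proof}
Assume $c\leq c_n$. Let $t_k$ be the number of edges of $T$ with $\mu\geq k$, so that $c=\sum_{k\geq1}t_k$ and $t_1=\rho(H_1)$. We claim that $t_{i+1}\geq\rho(H_i)-1$ for $1\leq i\leq n$. By the definition of $c_n$, the claim forces $c=c_n$, $t_{n+1}>0$ and $t_{n+2}=0$, which proves the theorem.

Let $e_-$ and $e_+$ be the first and last edges of $H_i$, and let $T'$ be the set of $e\in T$ with $e_-\leq e\leq e_+$. Then
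$$|T'|=\rho(E_{\geq e_-})-\rho(E_{>e_+})\geq\rho(H_i\cup E_{>e_+})-\rho(E_{>e_+}).$$
Put $X=Z_1\cup\dots\cup Z_{i-1}$. By Lemma \ref{lem:nested}, each of these cycles has an edge before $e_-$ and an edge after $e_+$. So \eqref{eq:tree} and Lemma \ref{lem:kappa} give
\begin{equation}\label{eq:window}
\mu(e)\geq i+\kappa_{G_n/X}(E_{\leq e},E_{>e})\qquad\text{for }e\in T'.
\end{equation}

Case 1: $i>1$ and $f_{i-1}>e_+$. The subgraphs $H_i$ and $E_{>e_+}$ share at most the vertices $z$ and $s_i$, so $|T'|\geq\rho(H_i)-1$. In $G_n/X$ the subgraph $H_i\cup f_{i-1}$ is $2$-connected, and for every $e\in T'$ it meets both $E_{\leq e}$ and $E_{>e}$. By \eqref{eq:window}, $\mu\geq i+1$ on $T'$.

Case 2: $i=1$ or $f_{i-1}<e_+$. Now $H_i$ and $E_{>e_+}$ share at most $z$, so $|T'|\geq\rho(H_i)$. The subgraph $H_i$ is $2$-connected in $G_n/X$, so \eqref{eq:window} gives $\mu\geq i+1$ on $T'\setminus\{e_+\}$.

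In both cases the claim holds.
\end{proof}

\begin{mr}\label{mr}
For every $n\geq2$, the knot $\K_n$ is alternating and hyperbolic, and
$$\tr(\K_n)=8,\qquad w(\K_n)=2(n+1)^2+\sum_{i=1}^n(8i+12)m_i.$$
Every thin position $K$ of $\K_n$ has $\tr(K)=2n+4$ and $b(K)=b(\K_n)$. In particular, for $n\geq3$ no thin position of $\K_n$ minimizes trunk.
\end{mr}

\begin{proof}
In any ordering of $G_n$, choose three arms and apply Lemma \ref{lem:theta} to the middle one of their edges $e_X$. This gives $\hat\mu\geq3$. So $\tr(\K_n)=8$ by Theorem \ref{thm:lower} and Lemma \ref{lem:two}.

Let $K$ be a thin position, and take the ordering given by Theorem \ref{thm:lower}. By Lemma \ref{lem:two} and Theorem \ref{thm:cost},
$$2|V|+4c_n\geq w(K)\geq2|V|+4c\geq2|V|+4c_n.$$
Equality holds throughout. This gives the formula for the width, and also $c=c_n$, $b(K)=|V|=b(\K_n)$ and $\tr(K)=2\hat\mu+2=2n+4$.

Menasco \cite{Me} proved that a knot with a reduced prime alternating diagram is hyperbolic unless it is a $(2,k)$ torus knot. If $G$ is $2$-connected, the diagram of $\K(G)$ is reduced and prime, and $b(\K(G))\geq|V|\geq3$ excludes these torus knots. This applies to $G_n$.
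\end{proof}

\section{Extending Results and Open Questions}

Theorem \ref{thm:lower} holds for every $G$, so we can use it to encode hard ordering problems in knots.

\begin{thm}\label{thm:np}
Given a diagram of a knot $\K$ and an integer $t$, it is NP-hard to decide whether $w(\K)\leq t$, and NP-hard to decide whether $\tr(\K)\leq t$. This remains true for reduced alternating diagrams of hyperbolic knots.
\end{thm}

Our reduction imitates the layout of an edge-weighted tree on a line. Monien and Sudborough \cite{MS} showed that minimizing the largest cut in such a layout is hard, and their theorem suggested this approach, although we do not use it.

Given subsets of size $2$ or $3$ of a finite set, it is NP-complete to decide whether the elements can be $2$-colored with no subset monochromatic \cite[Problem SP4]{GJ}. Add a separate new element to each subset of size $3$. We find that the following problem is NP-complete: given nonempty sets $F_1,\dots,F_m$ of even size with union $\{1,\dots,n\}$, is there a set $I$ containing exactly half of each $F_j$? We call such an $I$ a {\em solution}.

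Let $J$ be the set of pairs $\alpha=(i,j)$ with $i\in F_j$, and call $j(\alpha)=j$ the {\em index} of $\alpha$. The pairs with first entry $i$ form the $i$-th {\em leg}. We say $\beta$ {\em follows} $\alpha$ if they are in the same leg and $j(\beta)\geq j(\alpha)$. Let $p_\alpha\geq 1$ be the number of pairs that follow $\alpha$, and let $2D_j$ be the number of pairs of index at least $j$. Put $g=|J|$ and $\Lambda=\sum_{j=1}^mD_j(D_j+1)$. Then
$$n\leq g\leq\sum_{\alpha\in J}j(\alpha)=\sum_j2D_j\leq\Lambda.$$

An {\em arrangement} is a linear order on $J\cup\{0\}$. Let $O(\alpha)$ consist of the pairs that lie on the same side of $0$ as $\alpha$ and at least as far from $0$. Let $\ell(\alpha)\geq|O(\alpha)|$ be the number of pairs that follow some element of $O(\alpha)$. A solution $I$ gives a {\em standard} arrangement: put the legs in $I$ before $0$ and the other legs after $0$, with the index nondecreasing as we move away from $0$.

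\begin{lemma}\label{lem:arr}
A standard arrangement has $\ell(\alpha)=|O(\alpha)|$ for all $\alpha$, and satisfies
$$\text{\rm(a)}\ \ \ell(\alpha)\leq D_{j(\alpha)}\ \text{ for all }\alpha\in J,\qquad\quad\text{\rm(b)}\ \ \sum_{\alpha\in J}j(\alpha)\ell(\alpha)\leq\Lambda.$$
Conversely, if some arrangement satisfies {\rm(a)} or {\rm(b)}, then there is a solution.
\end{lemma}

\begin{proof}
The sum in (b) equals $\sum_j\sum_{j(\alpha)\geq j}\ell(\alpha)$. In a standard arrangement each $O(\alpha)$ is closed under following. On each side, the pairs of index at least $j$ are the outermost $D_j$, and $\ell$ takes the values $1,\dots,D_j$ on them. This gives (a) and (b).

In any arrangement, let the two sides contain $d$ and $d'$ pairs of index at least $j$, so $d+d'=2D_j$. The $k$-th outermost of these pairs on a side has $\ell\geq k$. So (a) implies $d,d'\leq D_j$. Also
$$\sum_{j(\alpha)\geq j}\ell(\alpha)\geq\binom{d+1}2+\binom{d'+1}2\geq D_j(D_j+1),$$
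and (b) forces equality here. Under either hypothesis, then, $d=d'=D_j$ for every $j$, and the two pairs next to $0$ have $\ell=D_1=|O|$. Thus each side is closed under following, and each leg lies on one side. The legs before $0$ contain $D_j-D_{j+1}=|F_j|/2$ pairs of index $j$, so they form a solution.
\end{proof}

We now build a graph. Put $N=\Lambda^2+5\Lambda$ and $q=3Ng$. Divide $\{1,\dots,Ng\}$ into intervals of length $N$, called {\em blocks}, and assign them to the pairs in lexicographic order. Let $\Omega_\alpha$ be the union of the blocks of the pairs that follow $\alpha$. The graph depends on integers $d_\alpha\geq2$ for $\alpha\in J\cup\{0\}$ and $0\leq x_\alpha\leq2g$ for $\alpha\in J$, to be chosen later. Enlarge $\Omega_\alpha$ to a set $\Omega'_\alpha\subset\{1,\dots,q\}$ of size $N(p_\alpha+x_\alpha)$, and put $\Omega_0'=\{1,\dots,Ng\}$.

A {\em ring} is a cycle with vertices $1,\dots,4q$. To {\em join} a ring $R$ to a ring $R'$ along a set $\Omega$ is to add, for each $s\in\Omega$, an edge from vertex $4s$ of $R$ to vertex $4s-2$ of $R'$. We call this edge a {\em spoke} with label $s$. The {\em tube} $Y_\alpha$ consists of $d_\alpha$ rings, each joined to the next along $\Omega'_\alpha$. For $\alpha\in J$, let $\alpha^-$ be the preceding pair in its leg, or $0$ if there is none. Form $G$ from the tubes by joining the last ring of $Y_{\alpha^-}$ to the first ring of $Y_\alpha$ along $\Omega_\alpha$, for each $\alpha\in J$.

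The graph $G$ is $2$-connected and has degrees at most $3$. It is planar: draw each ring inside the preceding one, with the $n$ legs side by side inside the last ring of $Y_0$, to which they attach along disjoint intervals.

Spokes with label $s$ are linked into paths by the arcs $4s-2,4s-1,4s$ of the rings. Each $s$ in the block of $\beta$ gives a {\em long thread} from the first ring of $Y_0$ to the last ring of $Y_\beta$. Each $s\in\Omega_\alpha'\setminus\Omega_\alpha$, $\alpha\in J$, gives a {\em short thread} from the first to the last ring of $Y_\alpha$. The threads are disjoint, and they contain all the spokes.

\begin{lemma}\label{lem:yes}
Given a standard arrangement, $\K(G)$ has an embedding with one minimum for each vertex of $G$. The minima for $Y_\alpha$, $\alpha\in J$, have size at most $N(\ell(\alpha)+x_\alpha)+3$. Those for $Y_0$ have size at most $2Ng+3$.
\end{lemma}

\begin{proof}
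Order the vertices tube by tube according to the arrangement. Within $Y_0$ and the tubes after it, take the rings from first to last, and each ring in the order $1,\dots,4q$. Within the tubes before $Y_0$, use the reverse of this order. Then order the edges by their later ends, breaking ties arbitrarily. A ring edge has an end of degree $2$, and a spoke is last at its earlier end. So the ordering is admissible.

Let $e$ have later end $v$, and call an edge {\em cut} if exactly one of its ends comes before $v$. Every vertex other than $v$ that is active at $e$ is the earlier end of a cut edge. At most two ring edges are cut. So $a(e)$ is at most $3$ plus the number of cut spokes.

Suppose $v\in Y_\alpha$ with $\alpha\in J$. Each thread is monotone outside $Y_0$, so it has at most one cut edge. It can have one only if it is a short thread of $Y_\alpha$ or a long thread ending in some $Y_\beta$ with $\beta\in O(\alpha)$. There are $N(x_\alpha+\ell(\alpha))$ such threads. If $v\in Y_0$, then each of the $Ng$ long threads has at most two cut edges, and the short threads have none.

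Finally, the first edge at a vertex has its later end in the ring of that vertex. Now apply Lemma \ref{lem:upper}.
\end{proof}

Given any ordering of $G$, call an edge $e\in Y_\alpha$ {\em central} if one ring of $Y_\alpha$ lies in $E_{\leq e}$ and another lies in $E_{\geq e}$.

\begin{lemma}\label{lem:no}
Suppose $\hat\mu<d_\alpha$ for all $\alpha\in J\cup\{0\}$.
\begin{enumerate}
\item Every tube has a central edge, and at most $36q\hat\mu$ of its edges are not central.
\item Choose a central edge $e_\alpha$ in each tube. In the arrangement given by the order of these edges, $\mu(e_\alpha)\geq N(\ell(\alpha)+x_\alpha)-n$ for all $\alpha\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the last edges of the rings of $Y_\alpha$ let $e_-$ be the earliest, and among their first edges let $e_+$ be the latest. An edge $e\in Y_\alpha$ is central exactly when $e_-\leq e\leq e_+$. If $e_+<e_-$, then all $d_\alpha$ rings straddle $e_-$, and Lemma \ref{lem:kappa} gives $\mu(e_-)\geq d_\alpha>\hat\mu$. So $e_-$ is central.

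Call two consecutive rings of $Y_\alpha$, together with the spokes between them, a {\em prism}. A prism is $2$-connected and has at most $9q$ edges. If it contains an edge before $e_-$, then it straddles $e_-$. Alternate prisms are disjoint, so at most $2\hat\mu$ prisms straddle $e_-$. Hence at most $18q\hat\mu$ edges of $Y_\alpha$ come before $e_-$. In the same way, at most $18q\hat\mu$ come after $e_+$.

(2) Reversing the ordering does not change $\mu$, so assume $e_0<e_\alpha$. Put $P=E_{\leq e_\alpha}$ and $Q=E_{\geq e_\alpha}$. The tube $Y_\alpha$ has a ring in $P$ and a ring in $Q$, joined by $N(p_\alpha+x_\alpha)$ threads. By Lemma \ref{lem:kappa}(3), it contributes at least $N(p_\alpha+x_\alpha)-1$ to $\mu(e_\alpha)$.

In each leg that meets $O(\alpha)$, select the element $\beta$ of $O(\alpha)$ with least index. Then $\ell(\alpha)$ is the sum of $p_\beta$ over the selected pairs. The tube $Y_0$ has a ring $X\subset P$. Each selected $Y_\beta$ has a ring in $Q$, joined to $X$ by segments of $Np_\beta$ long threads. Form a subgraph from $X$ and these rings and segments, omitting those for $\beta=\alpha$ if $\alpha$ was selected. This subgraph is disjoint from $Y_\alpha$. By Lemma \ref{lem:kappa}(3), it contributes at least $N(\ell(\alpha)-p_\alpha)-(n-1)$ if $\alpha$ was selected, and at least $N\ell(\alpha)-n$ otherwise. In either case, adding the contribution of $Y_\alpha$ gives the result.
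\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
For both choices of parameters below, the diagram of $\K(G)$ can be written down in polynomial time. As in Main Result \ref{mr}, it is a reduced alternating diagram of a hyperbolic knot.

Case 1: Trunk. Take $x_\alpha=2g-D_{j(\alpha)}$, all $d_\alpha=2Ng+3$, and $t=4Ng+6$. If there is a solution, then $\tr(\K(G))\leq t$ by Lemmas \ref{lem:arr} and \ref{lem:yes}. Conversely, if $\tr(\K(G))\leq t$, then Theorem \ref{thm:lower} gives an ordering with $\hat\mu\leq2Ng+2$. Lemma \ref{lem:no} gives an arrangement with $N(\ell(\alpha)-D_{j(\alpha)})\leq n+2<N$ for all $\alpha$. So (a) holds, and there is a solution.

Case 2: Width. Put $L=12q(N+5)\Lambda$, and take
$$x_\alpha=0,\qquad d_\alpha=j(\alpha)L^3\ \ (\alpha\in J),\qquad d_0=L^2,\qquad t=16qL^3(N+4)\Lambda.$$
The tube $Y_\alpha$ has $4qd_\alpha$ vertices. If there is a solution, then Lemmas \ref{lem:size}, \ref{lem:arr} and \ref{lem:yes} give
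$$w(\K(G))\leq16qL^3\sum_{\alpha\in J}j(\alpha)\bigl(N\ell(\alpha)+3\bigr)+16qL^2(2Ng+3)\leq t.$$

Conversely, suppose $w(\K(G))\leq t$. By Theorem \ref{thm:lower} and Lemma \ref{lem:size}, some ordering has $4c\leq t$ and $2\hat\mu^2\leq t<2L^4$. So $\hat\mu<L^2$, and Lemma \ref{lem:no} applies. In each tube choose a central edge $e_\alpha$ with the least value of $\mu$. Every component of the forest that $T$ induces on the vertices of $Y_\alpha$ meets the first or last ring. Hence $T$ contains at least $4qd_\alpha-8q$ edges of $Y_\alpha$. For $\alpha\in J$, at least
$$4qj(\alpha)L^3-8q-36qL^2\geq4qj(\alpha)L^3(1-11/L)$$
of them are central. Therefore
$$(N+4)\Lambda\geq\frac{4c}{16qL^3}\geq\Bigl(1-\frac{11}L\Bigr)\Bigl(N\sum_{\alpha\in J}j(\alpha)\ell(\alpha)-\Lambda^2\Bigr).$$
If $\sum j(\alpha)\ell(\alpha)\geq\Lambda+1$, the right side is at least $(1-11/L)(N+5)\Lambda$. This exceeds $(N+4)\Lambda$ because $L>11(N+5)$. So (b) holds, and there is a solution.
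\end{proof}

We end with two questions that our examples leave open. The knots $\K_n$ have trunk $8$, and we do not know whether this is the least possible.

\begin{qu}
Does Conjecture \ref{conj:oz} hold for knots of trunk $6$?
\end{qu}

Whenever the width bound of Theorem \ref{thm:lower} is attained, the embedding has minimal bridge number. For this reason our argument does not reach the first part of \cite[Conjecture 1]{DZ}.

\begin{qu}
Is there a thin position that minimizes neither trunk nor bridge number?
\end{qu}

\end{document}
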